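\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\supp{\operatorname{supp}}
\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}
\def\hgt{\operatorname{ht}}
\def\bms{m^{\operatorname{BMS}}}
\def\tbms{\tilde m^{\operatorname{BMS}}}
\def\lip#1{\|#1\|_{\operatorname{Lip}}}
\def\e{\mathbf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the ratio theorem]{A short proof of the ratio theorem for geometrically finite groups acting on null vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamam and Warren determined, with a power-saving error term, the distribution of non-discrete orbits of a geometrically finite group on the quotient of $\SO(n,1)^\circ$ by a horospherical subgroup. We deduce their theorem directly from exponential mixing and the shadow lemma. The proof quotes no equidistribution theorem for horospheres and needs no estimate for the Patterson--Sullivan measure near the boundary of a ball. It gives a rate for every radial point.
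\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a discrete matrix group has non-discrete orbits, a natural way to measure them is to order the group by norm and count visits to a fixed region. This paper gives a short proof of the theorem of Tamam and Warren \cite{TW}, which carries out this count for geometrically finite groups.

The model is a theorem of Ledrappier \cite{Led}: if $\Gamma$ is a lattice in $\SL_2(\R)$ containing $-I$ and $v\Gamma$ is dense in the plane, then
\[
\frac1T\sum_{\gamma\in\Gamma,\ \|\gamma\|_2\le T}f(v\gamma)\longrightarrow c(\Gamma)\int_{\R^2}\frac{f(u)}{|v||u|}\,du
\qquad\text{for } f\in C_c(\R^2\setminus\{0\}).
\]
Nogueira \cite{Nog} found an arithmetic proof for $\SL_2(\mathbb Z)$, and error terms were given in \cite{MW}. For lattices in other groups, see \cite{GW,GN}.

In infinite covolume, Maucourant and Schapira \cite{MS} found the order of magnitude of these sums for convex cocompact subgroups of $\SL_2(\R)$. They also showed that the quotient of two such sums need not converge. A true main term must therefore oscillate with $T$, in a way that depends on the test function.

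From now on $G=\SO(n,1)^\circ\subseteq\SL_{n+1}(\R)$ with $n\ge2$, and $\Gamma$ is a Zariski dense, geometrically finite subgroup with critical exponent $\delta$. Its limit set $\Lambda(\Gamma)$ consists of the radial points $\Lambda_r(\Gamma)$ and the bounded parabolic points. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the max norm, and put $\Gamma_T=\{\gamma\in\Gamma:\|\gamma\|\le T\}$. As usual, $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$, with subscripts showing what $C$ depends on, and $a\asymp b$ means $a\ll b\ll a$. The remaining standard notation is in \S\ref{sec:notation}.

The most concrete form of the result concerns the cone $V=\e_{n+1}G$ of null vectors, which carries a measure $\bar\nu$ described in \S\ref{sec:applications}.

\begin{proposition}\label{prop:vectors}
Suppose that $\Gamma$ is convex cocompact and that the ray through $v\in V$ belongs to $\Lambda(\Gamma)$. If $\bar\varphi\in C_c(V)$ is non-negative and $\bar\nu(\bar\varphi)>0$, then for all large $T$,
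\[
\sum_{\gamma\in\Gamma_T}\bar\varphi(v\gamma)\asymp_\Gamma T^{\delta/2}\int_V\frac{\bar\varphi(u)}{(|v||u|)^{\delta/2}}\,d\bar\nu(u).
\]
\end{proposition}

The precise statements are made on $U\backslash G$, where $U=\{u_t:t\in\R^{n-1}\}$ is the horospherical subgroup expanded by the frame flow $A=\{a_s\}$. Let $\Psi:U\backslash G\to AK$ be the section given by the Iwasawa decomposition $G=UAK$, let $E_{1,n+1}$ be the matrix unit in the upper right corner, and set
\[
x\star y=\sqrt{\tfrac12\|\Psi(x)\inv E_{1,n+1}\Psi(y)\|}\qquad(x,y\in U\backslash G).
\]
Let $B(c,r)$ denote a closed Euclidean ball in $\R^{n-1}$, and $B(r)=B(0,r)$. The main term is
\[
I(\varphi,T,x)=\int_{U\backslash G}\mu_{\Psi(x)}\Big(B\Big(\frac{\sqrt T}{x\star y}\Big)\Big)\varphi(y)\,d\nu(y),
\]
where $\mu_g$ is the Patterson--Sullivan (PS) measure on $Ug\cong\R^{n-1}$, and $\nu$ is the transverse part of the Bowen--Margulis--Sullivan (BMS) probability measure. The qualitative ratio theorem \cite[Theorem 1.2]{TW} reads as follows.

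\begin{theorem}\label{thm:qualitative}
Let $x\in U\backslash G$ satisfy $x^-\in\Lambda_r(\Gamma)$, and let $\varphi\in C_c(U\backslash G)$ be non-negative with $\nu(\varphi)>0$. Then
\[
\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)\sim I(\varphi,T,x)\qquad\text{as }T\to\infty.
\]
\end{theorem}

A power saving requires a bound on cusp excursions. Let $\mathcal C_0\subseteq G/\Gamma$ be the compact part of the thick-thin decomposition.

\begin{definition}[\cite{TW}]
Let $0<\eps<1$. A point $g\Gamma$ is \textbf{$\eps$-Diophantine} if $g^-\in\Lambda(\Gamma)$ and $d(\mathcal C_0,a_{-s}g\Gamma)<(1-\eps)s$ for all large $s$.
\end{definition}

In this case $g^-$ is radial, since the distance is $s+O(1)$ when $g^-$ is parabolic. The main theorem is \cite[Theorem 1.9]{TW}.

\begin{theorem}\label{thm:main}
There is $\ell=\ell(n)$, and for each $0<\eps<1$ there is $\kappa=\kappa(\Gamma,\eps)>0$, with the following property. Let $\Psi(x)\Gamma$ be $\eps$-Diophantine, and let $\varphi\in C_c^\infty(U\backslash G)$ be non-negative with $\nu(\varphi)>0$. Then for $T\gg_{\Gamma,\supp\varphi,x}1$,
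\[
\left|\frac{\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)}{I(\varphi,T,x)}-1\right|
\ll_{\Gamma,\supp\varphi,x}T^{-\kappa}\big(1+S_\ell(\varphi)\nu(\varphi)\inv\big),
\]
where $S_\ell$ is the $L^2$ Sobolev norm of order $\ell$.
\end{theorem}

In \cite{TW} the group is also assumed to have ``property A'', whose role is to guarantee exponential mixing. Li, Pan and Sarkar \cite{LPS} have since made that assumption unnecessary. We obtain both theorems from one estimate, which holds for all radial points and for functions of any sign. Put
\[
\omega_x(T)=\sqrt T\,\exp\big(-d(\mathcal C_0,a_{-\log\sqrt T}\Psi(x)\Gamma)\big).
\]

\begin{theorem}\label{thm:general}
There is $\alpha=\alpha(\Gamma)>0$ with the following property. Let $x^-\in\Lambda_r(\Gamma)$, and let $\Omega\subseteq U\backslash G$ be compact. Then $\omega_x(T)\to\infty$, and for $T\gg_{\Gamma,\Omega,x}1$ every Lipschitz function $\varphi$ supported in $\Omega$ satisfies
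\[
\Big|\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)-I(\varphi,T,x)\Big|
\ll_{\Gamma,\Omega,x}\lip\varphi\,\omega_x(T)^{-\alpha}\,\mu_{\Psi(x)}\big(B(\sqrt T)\big).
\]
\end{theorem}

\begin{remark}
Our statements make explicit three conventions that the formulas of \cite{TW} require. First, the BMS measure has mass one. Second, the balls in $I$ are Euclidean. In \cite{TW} they are defined by the max norm, but the proof of \cite[Lemma 3.2]{TW} identifies that norm with the one in the corner entry of $u_t$, which is Euclidean. For a lattice and $n\ge3$, using cubes would multiply $I$ by a constant other than $1$. Third, the ratio statements concern $\varphi\ge0$. If $\varphi$ changes sign, $I$ can vanish although $\nu(\varphi)>0$, already for a lattice. Such functions are covered by Theorem \ref{thm:general}.
\end{remark}

The proof in \cite{TW} cuts $\varphi$ into pieces on which $x\star y$ is almost constant, and traps the sum for each piece between integrals over two horospherical balls. The integrals are evaluated by the effective equidistribution theorem of the companion paper \cite{TW2}. One must then show that the two balls have almost the same PS measure. This step, like the theorem of \cite{TW2}, depends on the friendliness of the PS measure \cite{DFSU}.

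Our observation is that no such comparison is needed. The count corresponds to the region
\[
\{(t,y):|t|\,(x\star y)\le\sqrt T\}\subseteq\R^{n-1}\times U\backslash G,
\]
measured by $\mu_g\times\nu$. For fixed $y$, a neighborhood of its boundary is a thin shell for the fractal measure $\mu_g$. For fixed $t$, it is a short interval in the $A$-direction, and in that direction $\nu$ has a smooth density. So we integrate in $y$ first. The sharp cutoff can then be replaced by a Lipschitz one, and equidistribution with Lipschitz weights is simple enough to prove in full. Friendliness, the Burger--Roblin measure, the decomposition of $\varphi$ and the theorems of \cite{TW2} are not used. Beyond the basic theory of geometrically finite groups, we quote only the shadow lemma and exponential mixing, on which the original proof also rests.

The other ideas are borrowed. The duality is Ledrappier's, and the expansion of $\|\gamma\|$ is as in \cite{MW,MS,TW}. Transverse measures are used as in \cite{Rob}. Smoothing a counting region is standard; see \cite{EM}, and \cite{MO} for discrete orbits in infinite covolume. As in \cite{TW2}, equidistribution comes from Margulis' thickening \cite{Mar} together with nondivergence. We prove the latter by comparing nested horoballs, following Schapira \cite{Sch}; see also \cite[Corollary 3.5]{SV}. A rate of the shape $\omega_x(T)^{-\alpha}$ appears for horocycles in finite volume in \cite{Str}.

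In \S\ref{sec:notation} we define the measures and state the two quoted results. In \S\ref{sec:equidistribution} we prove the equidistribution statement that takes the place of \cite{TW2}, and in \S\ref{sec:duality} we transfer it to $U\backslash G$. The three theorems are proved in \S\ref{sec:proofs}, and Proposition \ref{prop:vectors} in \S\ref{sec:applications}.

\section{Notation and preliminary results in $G/\Gamma$}\label{sec:notation}

Let $J$ be the matrix of the form $2v_1v_{n+1}-v_2^2-\dots-v_n^2$. Then $G$ is the identity component of $\{g:gJg^T=J\}$, and it acts on row vectors from the right. Put
\[
a_s=\begin{pmatrix}e^s&&\\&I&\\&&e^{-s}\end{pmatrix},\qquad
u_t=\begin{pmatrix}1&t&\frac12|t|^2\\&I&t^T\\&&1\end{pmatrix},
\]
so that $a_su_ta_{-s}=u_{e^st}$. The group $K=G\cap\SO(n+1)$ is the stabilizer of $o=(\e_1+\e_{n+1})/\sqrt2$. We identify $\H^n$ with $oG$, and $\partial\H^n$ with the set of rays $[v]$, $v\in V$. Let $M$ be the centralizer of $A$ in $K$, and let $\tilde U$ be the transpose of $U$. Then $P=MA\tilde U$ is the stabilizer of $[\e_1]$.

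The endpoints of $g\in G$ are $g^+=[\e_1g]$ and $g^-=[\e_{n+1}g]$. We call $g$ a \emph{BMS point} if both lie in $\Lambda(\Gamma)$. Since $U$ fixes $\e_{n+1}$, the vector $\e_{n+1}y$ and the point $y^-$ are defined for $y\in U\backslash G$. The map
\begin{equation}\label{eq:coordinates}
h\mapsto(h^+,Uh)
\end{equation}
is a diffeomorphism of $G$ onto $\{(\xi,y)\in\partial\H^n\times U\backslash G:\xi\ne y^-\}$.

Let $d$ be a right $G$-invariant, left $K$-invariant Riemannian metric on $G$ inducing the metric of $\H^n$. It descends to $G/\Gamma$. On $U\backslash G$ we fix any Riemannian metric. The norm $\lip f$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. In this section and the next, implied constants depend only on $\Gamma$.

\subsection{Patterson--Sullivan and Bowen--Margulis--Sullivan Measures}

We refer to \cite{Sul,Rob} for this material. The Patterson--Sullivan density $\nu_o$ is a finite measure without atoms, with support $\Lambda(\Gamma)$, such that $|v\gamma|^\delta d\nu_o([v\gamma])=|v|^\delta d\nu_o([v])$ for $\gamma\in\Gamma$. In our model the Busemann function satisfies $e^{\beta_{g^+}(o,og)}=|\e_1g|$ and $e^{\beta_{g^-}(o,og)}=|\e_{n+1}g|$. The PS measure on $Ug\cong\R^{n-1}$ is therefore
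\[
d\mu_g(t)=|\e_1u_tg|^\delta\,d\nu_o((u_tg)^+).
\]
Its support is the nonempty set $\{t:(u_tg)^+\in\Lambda(\Gamma)\}$, and
\begin{equation}\label{eq:scaling}
\mu_{g\gamma}=\mu_g,\qquad \mu_{u_cg}(E)=\mu_g(c+E),\qquad \mu_g(e^sE)=e^{\delta s}\mu_{a_{-s}g}(E).
\end{equation}

The group $MA$ acts on $U\backslash G$ from the left, simply transitively on each fiber of $y\mapsto y^-$. Each fiber thus carries the Haar measure $dm\,d\tau$ of $MA=\{ma_\tau\}$, where $dm$ has mass one. Define
\begin{equation}\label{eq:nu}
d\nu(y)=|\e_{n+1}y|^\delta\,dm\,d\tau\,d\nu_o(y^-).
\end{equation}
In \cite{TW} this measure is written on $P$, which embeds in $U\backslash G$ as the complement of one fiber, a null set.

In the coordinates \eqref{eq:coordinates}, the BMS measure on $G$ is
\begin{equation}\label{eq:bms}
d\tbms(h)=|\e_1h|^\delta\,d\nu_o(h^+)\,d\nu(Uh).
\end{equation}
In other words, it is the integral of the PS measures against $\nu$. It is right $\Gamma$-invariant and induces a finite $A$-invariant measure $\bms$ on $G/\Gamma$. We scale $\nu_o$ so that $\bms$ has mass one.

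\subsection{Thick-thin Decomposition and the Shadow Lemma}

By geometric finiteness \cite{Bow}, there is a $\Gamma$-invariant set $\mathcal V\subseteq V$, with one vector on the ray of each parabolic point, such that the horoballs
\[
\mathcal H_v=\{og:|vg\inv|<1\},\qquad v\in\mathcal V,
\]
are disjoint, and their complement in the convex hull of $\Lambda(\Gamma)$ is compact modulo $\Gamma$. If $og\in\mathcal H_v$, let $\hgt(g)=|vg\inv|\inv$ and let $k(g)$ be the rank $k_v$ of the cusp at $[v]$. If $og$ is in no horoball, let $\hgt(g)=1$ and $k(g)=0$. Thus $\log\hgt(g)$ is the distance from $og$ to the complement of the horoballs. It is $1$-Lipschitz, and
\begin{equation}\label{eq:height}
\log\hgt(g)=d(\mathcal C_0,g\Gamma)+O(1)\qquad\text{for BMS points }g.
\end{equation}
All ranks are smaller than $2\delta$ (see \cite{SV}), so $\beta:=\delta-\frac12\max_gk(g)$ is positive.

The first quoted result is the shadow lemma of Sullivan \cite{Sul} and Stratmann--Velani \cite[Theorem 2]{SV}, in the horospherical form of \cite[Proposition 5.1 and Remark 5.2]{MS}.

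\begin{theorem}\label{thm:shadow}
If $g$ is a BMS point, $r>0$ and $z=a_{-\log r}g$, then
\[
\mu_g(B(r))\asymp r^\delta\hgt(z)^{k(z)-\delta}.
\]
\end{theorem}

We have $0\le k,\delta\le n-1$, and $k$ changes only where $\log\hgt$ vanishes. So $(k(z)-\delta)\log\hgt(z)$ is an $n$-Lipschitz function of $\log r$. Hence every BMS point $g$ satisfies
\begin{equation}\label{eq:doubling}
\mu_g(B(1))\gg\hgt(g)^{-n},\qquad \mu_g(B(Cr))\ll C^{2n}\mu_g(B(r))\quad(C\ge1,\ r>0).
\end{equation}

\subsection{Exponential Mixing}

The second quoted result is \cite[Theorem 1.1]{LPS}. Earlier cases are due to Mohammadi--Oh \cite{MO} and Sarkar--Winter \cite{SW}.

\begin{theorem}\label{thm:mixing}
There is $\kappa_0=\kappa_0(\Gamma)>0$ such that for all bounded Lipschitz functions $F_1,F_2$ on $G/\Gamma$ and all $s\ge0$,
\[
\int F_1(z)F_2(a_sz)\,d\bms(z)-\bms(F_1)\bms(F_2)\ll\lip{F_1}\lip{F_2}e^{-\kappa_0s}.
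\]
\end{theorem}

The references treat torsion-free groups. Both theorems extend to $\Gamma$ by passing to a torsion-free subgroup of finite index, which has the same horoballs and, up to a scalar, the same measures on $G$.

\begin{remark}
For Theorem \ref{thm:general}, mixing is applied only to functions that are constant outside a compact set of bounded volume. For these, Theorem \ref{thm:mixing} follows by mollification from \cite[Assumption 1.1]{TW2}, the hypothesis behind property A. So \cite{LPS} serves only to remove property A.
\end{remark}

\section{Equidistribution with Lipschitz weights}\label{sec:equidistribution}

Fix a BMS point $g$ with $g^-\in\Lambda_r(\Gamma)$, and write
\[
H(t,r)=\hgt(a_{-\log r}u_tg),\qquad \omega(R)=R/H(0,R).
\]
This section is devoted to the following statement.

\begin{proposition}\label{prop:equidistribution}
There is $\kappa_2=\kappa_2(\Gamma)\in(0,1)$ with the following property. Let $\Phi$ be a bounded Lipschitz function on $\R^{n-1}\times G/\Gamma$ supported in $B(1)\times G/\Gamma$, and let $\bar\Phi(t)=\bms(\Phi(t,\cdot))$. Then for all $R>0$,
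\[
\int\big(\Phi(t/R,u_tg\Gamma)-\bar\Phi(t/R)\big)\,d\mu_g(t)\ll\lip\Phi\,\omega(R)^{-\kappa_2}\mu_g(B(R)).
\]
\end{proposition}

We will cut $B(R)$ into pieces of size $L$. The first lemma shows that most pieces have small height once they are contracted to unit size. The second applies mixing to those pieces.

\begin{lemma}\label{lem:nondivergence}
If $0<L\le\omega(R)$ and $Q>0$, then
\[
\mu_g\{t\in B(R):H(t,L)\ge Q\}\ll Q^{-\beta}\mu_g(B(R)).
\]
\end{lemma}

\begin{proof}
We may assume $Q\ge4$. Replacing $g$ by $a_{-\log L}g$ and $R$ by $R/L$, we may also assume $L=1$, so that $H(0,R)\le R$. Since $g^-$ is not parabolic, each $v\in\mathcal V$ can be written as $v=r_v^{-2}\e_1u_{c_v}g$ with $r_v>0$ and $c_v\in\R^{n-1}$. Multiplying matrices gives
\begin{equation}\label{eq:horoball}
|v(a_{-\log r}u_tg)\inv|=r_v^{-2}\Big(r+\frac{|t-c_v|^2}{2r}\Big).
\end{equation}
So if $t\in B(R)$ and $H(t,1)\ge Q$, then some $v$ satisfies
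\begin{equation}\label{eq:deep}
r_v\ge2\qquad\text{and}\qquad|t-c_v|\le\sqrt{2/Q}\,r_v.
\end{equation}
Let $\mathcal V'$ be the set of $v$ for which \eqref{eq:deep} holds with some $t\in B(R)$.

The balls $B(c_v,r_v)$, $v\in\mathcal V'$, are disjoint. Indeed, on such a ball \eqref{eq:horoball} with $r=1$ is at most $3/4$, so $ou_tg\in\mathcal H_v$. They also lie in $B(5R)$. To see this, use $H(0,R)\le R$ in \eqref{eq:horoball}, and then take $t\in B(R)$ as in \eqref{eq:deep}:
\[
r_v^2\le R^2+\tfrac12|c_v|^2\le R^2+|t|^2+|t-c_v|^2\le2R^2+\tfrac12r_v^2.
\]
Thus $r_v\le2R$ and $|c_v|\le3R$.

Finally, $u_{c_v}g$ is a BMS point, and $H(c_v,r)=r_v^2/r$ for $r\le r_v$ by \eqref{eq:horoball}. In this range Theorem \ref{thm:shadow} gives $\mu_g(B(c_v,r))\asymp r_v^{2(k_v-\delta)}r^{2\delta-k_v}$. Therefore
\[
\sum_{v\in\mathcal V'}\mu_g\big(B(c_v,\sqrt{2/Q}\,r_v)\big)\ll Q^{-\beta}\sum_{v\in\mathcal V'}\mu_g(B(c_v,r_v))\le Q^{-\beta}\mu_g(B(5R)),
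\]
and \eqref{eq:doubling} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:thickening}
There is $\kappa_1=\kappa_1(\Gamma)>0$ with the following property. Let $\chi$ be a function on $\R^{n-1}$ supported in $B(1)$, and let $F$ be a function on $G/\Gamma$ with $\bms(F)=0$. Suppose $\lip\chi,\lip F\le1$. Then for every BMS point $z$ and every $s\ge0$,
\[
\int\chi(t)F(a_su_tz\Gamma)\,d\mu_z(t)\ll\hgt(z)^{4n}e^{-\kappa_1s}\mu_z(B(1)).
\]
\end{lemma}

\begin{proof}
Call the integral $\mathcal J$. For $t\in B(2)$ and $p\in P$ near $e$, the element with coordinates $(u_t^+,Up)$ in \eqref{eq:coordinates} has the form $qu_t$, where $q=q(t,p)\in P$ is smooth and $q(t,e)=e$. Thus $(t,p)\mapsto qu_tz$ is the right translate by $z$ of a fixed chart. By \eqref{eq:bms}, in this chart
\begin{equation}\label{eq:chart}
d\tbms=|\e_1q|^\delta\,d\mu_z(t)\,d\nu(Upz).
\end{equation}

Let $0<\eta\le\eta_0$, where $\eta_0$ is a small constant, and let $b(p)=\max\{0,\eta-d(p,e)\}$. Define $f(qu_tz)=\chi(t)b(p)$ in the chart and $f=0$ elsewhere. Then $\lip f\ll1$, and $\supp f$ is within bounded distance of $z$. Put $F_1(h\Gamma)=\sum_{\gamma\in\Gamma}f(h\gamma)$. The number of nonzero terms is at most the number of $\gamma$ with $d(z,z\gamma)\ll1$. By \eqref{eq:height}, this is at most the number of elements of $\Gamma$ within $2\log\hgt(z)+O(1)$ of $e$, which is $O(\hgt(z)^{2n})$ by comparing volumes. Hence $\lip{F_1}\ll\hgt(z)^{2n}$.

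On $\supp f$ we have $d(q,e)\ll\eta$. As $q\in P$ and $s\ge0$, also $d(a_sqa_{-s},e)\ll\eta$. So
\[
|\e_1q|^\delta F(a_squ_tz\Gamma)=F(a_su_tz\Gamma)+O(\eta).
\]
Apply Theorem \ref{thm:mixing} to $F_1$ and $F$, and unfold using \eqref{eq:chart}. With $N=\int b(p)\,d\nu(Upz)$, we get
\begin{equation}\label{eq:unfolded}
N\big(\mathcal J+O(\eta\,\mu_z(B(1)))\big)=\int_Gf(h)F(a_sh\Gamma)\,d\tbms(h)\ll\hgt(z)^{2n}e^{-\kappa_0s}.
\end{equation}

To bound $N$ from below, let $w\in K$ be an involution exchanging $\e_1$ and $\e_{n+1}$. Then $\tilde U=wUw$, and $wz$ is a BMS point of the same height as $z$. For $p=ma_\tau wu_tw$, formula \eqref{eq:nu} reads $d\nu(Upz)=e^{-\delta\tau}dm\,d\tau\,d\mu_{wz}(t)$. So \eqref{eq:doubling} gives
\[
N\gg\eta^{1+\dim MA}\mu_{wz}(B(\eta))\gg\eta^D\hgt(z)^{-n},\qquad D=1+\dim MA+2n.
\]
Since $\mu_z(B(1))\gg\hgt(z)^{-n}$, it follows from \eqref{eq:unfolded} that
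\[
\mathcal J\ll\big(\eta+\eta^{-D}\hgt(z)^{4n}e^{-\kappa_0s}\big)\mu_z(B(1)).
\]
Take $\kappa_1=\kappa_0/(D+1)$ and $\eta=\eta_0e^{-\kappa_1s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equidistribution}]
Subtracting $\bar\Phi$ and scaling, we may assume $\bar\Phi=0$ and $\lip\Phi\le1$. The claim is trivial if $\omega(R)\le1$. Otherwise put $L=\omega(R)^{1/2}$, so that $1\le L\le\omega(R)$ and $L/R\le1/L$.

Take a partition of unity $(\chi_j)$ on $\R^{n-1}$ made of lattice translates of one tent function, with Lipschitz constant $O(1/L)$ and support of diameter $L$. Keep only those $j$ for which $\supp\chi_j$ contains a point $c_j$ of $B(R)\cap\supp\mu_g$. The balls $B_j=B(c_j,L)$ lie in $B(2R)$ and have bounded overlap, so $\sum_j\mu_g(B_j)\ll\mu_g(B(R))$. Each $z_j=a_{-\log L}u_{c_j}g$ is a BMS point, and
\[
u_{c_j+Lt}\,g=a_{\log L}u_tz_j.
\]

Let $Q\ge1$. If $\hgt(z_j)\le Q$, replace $\Phi(t/R,\cdot)$ on $B_j$ by $F=\Phi(c_j/R,\cdot)$, which changes it by at most $1/L$. Lemma \ref{lem:thickening} with $s=\log L$, rescaled by \eqref{eq:scaling}, then gives
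\[
\int\chi_j(t)\Phi(t/R,u_tg\Gamma)\,d\mu_g(t)\ll\big(L\inv+Q^{4n}L^{-\kappa_1}\big)\mu_g(B_j).
\]
If $\hgt(z_j)>Q$, then $H(t,L)\gg Q$ on $B_j$. The integrand vanishes outside $B(R)$, so by Lemma \ref{lem:nondivergence} these indices together contribute $O(Q^{-\beta}\mu_g(B(R)))$. The total is
\[
\ll\big(L\inv+Q^{4n}L^{-\kappa_1}+Q^{-\beta}\big)\mu_g(B(R)),
\]
and we choose $Q=L^{\kappa_1/(4n+\beta)}$.
\end{proof}

\section{Duality between $G/\Gamma$ and $U\backslash G$}\label{sec:duality}

We now turn Proposition \ref{prop:equidistribution} into a statement about $\Gamma$. Fix $x\in U\backslash G$ with $x^-\in\Lambda_r(\Gamma)$ and a compact set $\Omega\subseteq U\backslash G$. In this section and the next, implied constants may depend on $\Gamma$, $\Omega$ and $x$. Choose $t_0$ such that $g=u_{t_0}\Psi(x)$ is a BMS point, and let $\omega(R)$ be as in \S\ref{sec:equidistribution}.

Write $\rho(y)=x\star y$. For $h,h'\in G$, the identity $h\inv=Jh^TJ$ gives $h\inv E_{1,n+1}h'=J(\e_{n+1}h)^T(\e_{n+1}h')$. Hence
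\begin{equation}\label{eq:star}
\rho(Uh)^2=\tfrac12\|g\inv E_{1,n+1}h\|=\tfrac12\|\e_{n+1}x\|\,\|\e_{n+1}h\|.
\end{equation}
In particular $\rho$ is positive and locally Lipschitz, and
\begin{equation}\label{eq:homogeneous}
\rho(ma_\tau y)=e^{-\tau/2}\rho(y)\qquad(m\in M,\ \tau\in\R).
\end{equation}

\begin{proposition}\label{prop:duality}
To each $\gamma\in\Gamma$ with $x\gamma\in\Omega$ one can attach a probability measure $\sigma_\gamma$ on $\R^{n-1}$ so that the following hold.
\begin{enumerate}
\item For $t\in\supp\sigma_\gamma$ we have $\|\gamma\|^{1/2}=|t|\rho(x\gamma)+O(1)$.
\item For every $R>0$ and every Lipschitz function $f$ on $\R^{n-1}\times U\backslash G$ supported in $B(1)\times\Omega$,
\begin{multline*}
\sum_{\gamma:\,x\gamma\in\Omega}\int f(t/R,x\gamma)\,d\sigma_\gamma(t)-\iint f(t/R,y)\,d\nu(y)\,d\mu_g(t)\\
\ll\lip f\,\omega(R)^{-\kappa_2}\mu_g(B(R)).
\end{multline*}
\end{enumerate}
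\end{proposition}

\begin{proof}
For non-negative $\psi_0\in C_c^\infty(G)$, let $\bar\psi_0(Uh)=\int\psi_0(u_th)\,d\mu_h(t)$. This function is smooth, because in the coordinates \eqref{eq:coordinates} it is the $\nu_o$-integral over the first variable of the smooth, compactly supported function $\psi_0(h)|\e_1h|^\delta$. No $\mu_h$ is zero, so by compactness we can choose $\psi_0$ with $\bar\psi_0\ge1$ on $\Omega$. Then $\psi(h)=\psi_0(h)/\max\{1,\bar\psi_0(Uh)\}$ is Lipschitz and compactly supported, and
\begin{equation}\label{eq:psi}
\int\psi(u_th)\,d\mu_h(t)=1\qquad\text{whenever }Uh\in\Omega.
\end{equation}
Put $d\sigma_\gamma(t)=\psi(u_tg\gamma)\,d\mu_g(t)$. Since $\mu_{g\gamma}=\mu_g$, this is a probability measure when $x\gamma\in\Omega$.

If $t\in\supp\sigma_\gamma$, then $h=u_tg\gamma$ lies in $\supp\psi$, so
\[
\gamma=g\inv u_{-t}h=\tfrac12|t|^2g\inv E_{1,n+1}h+O(1+|t|).
\]
By \eqref{eq:star}, $\|\gamma\|-|t|^2\rho(x\gamma)^2\ll1+|t|$. Dividing by $\|\gamma\|^{1/2}+|t|\rho(x\gamma)\gg1+|t|$ proves (1).

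For (2), apply Proposition \ref{prop:equidistribution} to
\[
\Phi(t,h\Gamma)=\sum_{\gamma\in\Gamma}\psi(h\gamma)f(t,Uh\gamma).
\]
The sum has boundedly many nonzero terms, so $\lip\Phi\ll\lip f$. By the definition of $\sigma_\gamma$, the integral $\int\Phi(t/R,u_tg\Gamma)\,d\mu_g(t)$ is the sum in (2). By \eqref{eq:bms} and \eqref{eq:psi},
\[
\bar\Phi(t)=\int_G\psi(h)f(t,Uh)\,d\tbms(h)=\int f(t,y)\,d\nu(y).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:qualitative}, \ref{thm:main} and \ref{thm:general}}\label{sec:proofs}

We keep the notation of \S\ref{sec:duality} and set $R=2\sqrt T/\min_\Omega\rho$. The function $\omega$ is non-decreasing because $\log\hgt$ is $1$-Lipschitz, and it is unbounded because $g^-$ is radial. For large $T$, the points $a_{-\log R}g$ and $a_{-\log\sqrt T}\Psi(x)$ are a bounded distance apart. So by \eqref{eq:height},
\begin{equation}\label{eq:omega}
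\omega_x(T)\asymp\omega(R)\longrightarrow\infty.
\end{equation}
Also, by \eqref{eq:scaling} and \eqref{eq:doubling}, for large $T$ and any $r\asymp\sqrt T$,
\begin{equation}\label{eq:balls}
\mu_{\Psi(x)}(B(r))=\mu_g(B(-t_0,r))\asymp\mu_g(B(R)).
\end{equation}
In particular, for non-negative $\varphi$ supported in $\Omega$,
\begin{equation}\label{eq:size}
I(\varphi,T,x)\asymp\nu(\varphi)\,\mu_{\Psi(x)}\big(B(\sqrt T)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Treating positive and negative parts separately, we may assume $\varphi\ge0$ and $\lip\varphi\le1$. Let $\alpha=\kappa_2/2$ and $\eta=\omega(R)^{-\alpha}$. Then $\eta\to0$, while $\eta\sqrt T\to\infty$ because $\omega(R)\le R$. Take $T$ so large that $\eta\le1/4$ and that $\eta\sqrt T$ exceeds both $|t_0|\max_\Omega\rho$ and the constant in Proposition \ref{prop:duality}(1).

\medskip
\noindent\textbf{Step 1: Smoothing the cutoff.}
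Let $\theta_\pm:[0,\infty)\to[0,1]$ be piecewise linear, with $\theta_-$ falling from $1$ to $0$ on $[1-2\eta,1-\eta]$ and $\theta_+$ falling from $1$ to $0$ on $[1+\eta,1+2\eta]$, and constant elsewhere. Then
\begin{equation}\label{eq:theta}
\theta_-(a)\le\mathbf 1_{[0,1]}(b)\le\theta_+(a)\qquad\text{if }a,b\ge0\text{ and }|a-b|\le\eta.
\end{equation}
The functions $f_\pm(t,y)=\varphi(y)\,\theta_\pm\big(R|t|\rho(y)/\sqrt T\big)$ are supported in $B(1)\times\Omega$, and $\lip{f_\pm}\ll\eta\inv$. Put
\[
I_\pm=\iint f_\pm(t/R,y)\,d\nu(y)\,d\mu_g(t).
\]
By Proposition \ref{prop:duality}(1) and \eqref{eq:theta}, for $t\in\supp\sigma_\gamma$ we have
\[
f_-(t/R,x\gamma)\le\varphi(x\gamma)\mathbf 1_{\Gamma_T}(\gamma)\le f_+(t/R,x\gamma).
\]
Integrate against $\sigma_\gamma$, sum over $\gamma$, and apply Proposition \ref{prop:duality}(2). Since $\eta\inv\omega(R)^{-\kappa_2}=\eta$, this gives
\[
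I_--O\big(\eta\,\mu_g(B(R))\big)\le\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)\le I_++O\big(\eta\,\mu_g(B(R))\big).
\]
The main term is
\[
I(\varphi,T,x)=\iint\varphi(y)\,\mathbf 1_{[0,1]}\big(|t+t_0|\rho(y)/\sqrt T\big)\,d\nu(y)\,d\mu_g(t),
\]
so \eqref{eq:theta} also gives $I_-\le I(\varphi,T,x)\le I_+$.

\medskip
\noindent\textbf{Step 2: Integrating in $y$ first.}
For fixed $t$, the functions $f_\pm(t/R,\cdot)$ differ only on the set
\[
\big\{y\in\Omega:1-2\eta\le|t|\rho(y)/\sqrt T\le1+2\eta\big\}.
\]
By \eqref{eq:homogeneous}, on each orbit $\{ma_\tau y\}$ this condition confines $\tau$ to an interval of length $2\log\frac{1+2\eta}{1-2\eta}\ll\eta$. The density in \eqref{eq:nu} is bounded on $\Omega$, so the set has $\nu$-measure $O(\eta)$, uniformly in $t$. Integrating over $t\in B(R)$ gives
\[
I_+-I_-\ll\eta\,\mu_g(B(R)).
\]
The sum and $I(\varphi,T,x)$ therefore differ by $O(\eta\,\mu_g(B(R)))$. By \eqref{eq:omega} and \eqref{eq:balls}, this is the stated bound.
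\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qualitative}]
Write $\varphi$ as a uniform limit of Lipschitz functions $\varphi_i$, $i\ge1$, supported in one compact set. Take a compactly supported Lipschitz function $\varphi_0\ge0$ that equals $1$ on this set. By Theorem \ref{thm:general} and \eqref{eq:size}, both the sum and the main term for $\varphi_0$ are $O(\mu_{\Psi(x)}(B(\sqrt T)))$. Since $|\varphi-\varphi_i|\le\sup|\varphi-\varphi_i|\cdot\varphi_0$, Theorem \ref{thm:general} for $\varphi_i$ gives
\[
\limsup_{T\to\infty}\frac{\big|\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)-I(\varphi,T,x)\big|}{\mu_{\Psi(x)}(B(\sqrt T))}\ll_{\varphi_0}\sup|\varphi-\varphi_i|.
\]
Let $i\to\infty$ and use \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega=\supp\varphi$ and an integer $\ell>1+\frac12\dim U\backslash G$. Then $\lip\varphi\ll S_\ell(\varphi)$ by the Sobolev embedding theorem. The Diophantine condition says that $\omega_x(T)>T^{\eps/2}$ for large $T$. Dividing the estimate of Theorem \ref{thm:general} by \eqref{eq:size}, we obtain
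\[
\left|\frac{\sum_{\gamma\in\Gamma_T}\varphi(x\gamma)}{I(\varphi,T,x)}-1\right|\ll T^{-\alpha\eps/2}S_\ell(\varphi)\nu(\varphi)\inv.
\]
This proves the theorem with $\kappa=\alpha\eps/2$.
\end{proof}

\section{Application to null vectors}\label{sec:applications}

The map $y\mapsto\e_{n+1}y$ from $U\backslash G$ onto $V$ is $G$-equivariant. It is the quotient by the compact group $M$, so it is proper. Let $\bar\nu$ be the image of $\nu$ under this map.

\begin{proof}[Proof of Proposition \ref{prop:vectors}]
Choose $x$ with $\e_{n+1}x=v$, and let $\varphi(y)=\bar\varphi(\e_{n+1}y)$. There are no cusps, so $x^-$ is radial and $\hgt\equiv1$. With $g$ and $t_0$ as in \S\ref{sec:duality}, Theorem \ref{thm:shadow} gives $\mu_{\Psi(x)}(B(r))=\mu_g(B(-t_0,r))\asymp_\Gamma r^\delta$ for $r>2|t_0|$. By \eqref{eq:star}, $x\star y\asymp_n(|v||u|)^{1/2}$ when $u=\e_{n+1}y$. Insert these two estimates in $I(\varphi,T,x)$ and apply Theorem \ref{thm:qualitative}.
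\end{proof}

\end{document}
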